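# A short proof that the Wasserstein arrangement determines the Kantorovich–Rubinstein polytope's type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delucchi, Kühne and Mühlherr showed that the labeled combinatorial type of the Kantorovich–Rubinstein–Wasserstein polytope of a finite metric is determined by its tight triangle inequalities and its position in an arrangement of hyperplanes indexed by even cycles. We give a self-contained proof from one observation: a negative closed walk with the fewest arcs must alternate. We also give short, computer-free proofs of their results on the sharpness of this theorem and on incomparability with tight spans.

## 1. The theorem and its background

For a metric $\rho$ on $[n]$, $n\ge2$, the *KRW polytope* is

$$K(\rho)=\operatorname{conv}\{p_{ij}: i\ne j\},\qquad p_{ij}=\frac{e_i-e_j}{\rho_{ij}}.$$

A vertex $p_{ij}$ carries the label $(i,j)$. Two metrics have the same *type* if there is a label-preserving isomorphism between the face lattices of their polytopes. Vershik [V] asked for a classification of metrics by these polytopes.

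A triple $(i,j,l)$ is *tight* if $\rho_{ij}+\rho_{jl}=\rho_{il}$. We allow repeated entries; for every metric, such a triple is tight exactly when $i=j$ or $j=l$. A metric is *strict* if it has no other tight triples.

For $k\ge2$ and $2k$ distinct points $a_1,\dots,a_k,b_1,\dots,b_k$, put

$$W_{a,b}(\rho)=\sum_{r=1}^k\rho(a_r,b_{r+1})-\sum_{r=1}^k\rho(a_r,b_r),\qquad b_{k+1}=b_1.$$

The hyperplanes $W_{a,b}=0$ form the *Wasserstein arrangement*. They cut the faces of the pseudometric cone into a fan $\overline{\mathscr F}_n$, whose restriction to metrics is the *Wasserstein fan* $\mathscr F_n$. Thus two metrics lie in the same relatively open cone, or *Wasserstein cell*, exactly when they have the same tight triples and every $W_{a,b}$ has the same sign ($+$, $0$ or $-$) on both.

**Theorem 1** ([DKM, Theorem 3.13]). *For every $n\ge2$, two metrics in the same Wasserstein cell have the same type. That is, the Wasserstein fan refines the type fan $\mathscr T_n$.*

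Neither strictness nor genericity is assumed.

### Previous proofs

Gordon and Petrov [GP, Theorem 3] characterized the sets of points $p_{ij}$ on a common facet by cyclic inequalities in which the $a_r$ and $b_r$ may overlap. Their proof uses Helly's theorem and a minimal counterexample. It gives Theorem 1 for a larger arrangement. They also used the hyperplanes $W_{a,b}=0$ for generic metrics, through a criterion for spanning trees.

The proof in [DKM] starts from the Gordon–Petrov theorem. It then uses two further inductions, on overlaps and on directed paths (Lemmas 2.7 and 2.8), to pass to distinct points. This reduction needs a correction; see the remark in Section 2.

Another route is Tran's description [T] of the types of polytropes by triangle and bipartite binomials. It covers nonsymmetric distances and in substance contains Corollary 3 below. It uses toric ideals, universal Gröbner bases, total unimodularity and the Develin–Sturmfels correspondence.

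### What is new

The contribution is the proofs.

* Section 2 derives Theorem 1 from the definitions with one short lemma. That lemma replaces the Gordon–Petrov theorem and both subsequent inductions. It needs no Helly theorem, linear programming duality or Gröbner theory.
* Section 3 proves that $\mathscr F_n=\mathscr T_n$ exactly when $n\le5$. The proof in [DKM] appeals to computer enumeration for $n\le6$.
* Section 4 proves the incomparability theorem of [DKM] by two perturbations that work uniformly in $n$. They replace the numerical examples, free sums and tight-span gluing used there.

The tools are classical. Constructing potentials from shortest walks goes back to Gallai [Ga]. Joswig and Loho [JL] use the auxiliary digraph below to describe faces, and relate it to optimal matchings in the bipartite case. Shortening cycles until they alternate appears, for another purpose, in [EKM]. The saving comes from applying these ideas to the *entire* equality relation of a Lipschitz function. That relation is transitive, so overlaps never have to be analyzed.

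## 2. Proof of Theorem 1

Call $f\in\mathbb R^n$ *$\rho$-Lipschitz* if $f_i-f_j\le\rho_{ij}$ for all $i,j$, and put

$$G_\rho(f)=\{(i,j)\in[n]^2: f_i-f_j=\rho_{ij}\}.$$

Following [GP], a set of pairs is *$\rho$-admissible* if it lies in $G_\rho(f)$ for some $\rho$-Lipschitz $f$.

The origin is in the relative interior of $K(\rho)$, so the proper faces are cut out by the equations $\langle f,x\rangle=1$ with $f$ Lipschitz. Ignoring the loops $(i,i)$, the maximal admissible sets therefore list the points $p_{ij}$ on each facet. Their intersections list the points on each proper face, and the one-element lists are the vertices. Hence **the admissible sets determine the type**.

The set $G=G_\rho(f)$ has two properties.

* **(T)** If $(i,j),(j,l)\in G$, then $(i,l)\in G$ and $(i,j,l)$ is tight.
* **(C)** If $(a_1,b_1),\dots,(a_k,b_k)\in G$ involve $2k\ge4$ distinct points, then $W_{a,b}\ge0$.

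Indeed, (T) follows from

$$\rho_{il}\ge f_i-f_l=\rho_{ij}+\rho_{jl}\ge\rho_{il},$$

and (C) from

$$W_{a,b}(\rho)\ge\sum_r(f_{a_r}-f_{b_{r+1}})-\sum_r(f_{a_r}-f_{b_r})=0.\tag{1}$$

**Lemma 2.** *If $G\subseteq[n]^2$ satisfies (T) and (C) for a metric $\sigma$, then $G$ is $\sigma$-admissible.*

*Proof.* Draw a red arc $i\to j$ of weight $\sigma_{ij}$ for all $i,j$. Draw a blue arc $j\to i$ of weight $-\sigma_{ij}$ for each $(i,j)\in G$.

Suppose some closed walk has negative weight, and take one with the fewest arcs. It is not a loop, since loops have weight $0$. It visits no point twice, since otherwise it splits into two shorter closed walks, one of them negative.

Two consecutive red arcs could be replaced by one red arc without increasing the weight, by the triangle inequality. Two consecutive blue arcs could be replaced by one blue arc without changing the weight, by (T). So the colors alternate, and the walk is

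$$b_1\to a_1\to b_2\to a_2\to\dots\to b_k\to a_k\to b_1,$$

with $2k$ distinct points and all $(a_r,b_r)\in G$. Its weight is $0$ if $k=1$, and is $W_{a,b}(\sigma)\ge0$ if $k\ge2$. This is a contradiction.

Thus no closed walk is negative, and there is a least weight $g_i$ of a walk from $i$ to $n$. Every arc $u\to v$ of weight $w$ gives $g_u\le w+g_v$. The red arcs show that $g$ is $\sigma$-Lipschitz. The blue arcs show that $g_i-g_j\ge\sigma_{ij}$ for $(i,j)\in G$. Hence $G\subseteq G_\sigma(g)$. ∎

*Proof of Theorem 1.* Let $\rho$ and $\sigma$ lie in the same Wasserstein cell. Each $G_\rho(f)$ satisfies (T) and (C) for $\rho$, hence for $\sigma$, and so is $\sigma$-admissible by Lemma 2. Exchanging $\rho$ and $\sigma$ shows that they have the same admissible sets, and therefore the same type. ∎

**Remark.** Transitivity cannot be dropped from (T). On five points, let $\rho_{13}=2$ and let all other distances be $1$. The set $G=\{(1,2),(2,3),(4,5)\}$ satisfies (C), and its only directed path of length two gives a tight triple. But $G\subseteq G_\rho(f)$ would imply

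$$3=(f_1-f_3)+(f_4-f_5)=(f_1-f_5)+(f_4-f_3)\le2.$$

So [DKM, Lemma 2.7 and Corollary 2.11], which are stated for arbitrary directed graphs, need a hypothesis such as transitivity.

## 3. Sharpness

A *matching* is a set of pairs $(a_1,b_1),\dots,(a_k,b_k)$ on $2k$ distinct points. It is *optimal* if its cost $\sum_r\rho(a_r,b_r)$ is least among all bijections from $\{a_r\}$ to $\{b_r\}$.

**Corollary 3** (compare [T]). *Two metrics have the same type if and only if they have the same tight triples and the same optimal matchings.*

*Proof.* A matching in $G_\rho(f)$ is optimal, because its cost $\sum f_{a_r}-\sum f_{b_r}$ is a lower bound for every competing bijection. Conversely, an optimal matching satisfies (C), and satisfies (T) vacuously. By Lemma 2, the optimal matchings are exactly the admissible ones.

Suppose $\rho$ and $\sigma$ have the same tight triples and optimal matchings. Then every matching in $G_\rho(f)$ is $\sigma$-optimal, so $G_\rho(f)$ satisfies (T) and (C) for $\sigma$. We conclude as in Theorem 1.

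For the converse, the function $f=\rho(\cdot,j)$ shows that $p_{ij}$ lies on the relative boundary of $K(\rho)$. So $p_{ij}$ lies on a facet exactly when $e_i-e_j$ lies in the cone over that facet. This cone depends only on the labels of the facet's vertices. Hence the type determines the admissible sets, and in particular the optimal matchings.

Finally, $(i,j,l)$ is tight exactly when $\{(i,j),(j,l)\}$ is admissible: use $f=\rho(\cdot,l)$ in one direction and (T) in the other. ∎

In particular, the types do form a fan. It is the common refinement, restricted to metrics, of the faces of the pseudometric cone and the normal fans of the assignment polytopes of all pairs of disjoint sets of equal size.

For $s,t\in\{1,2\}$, let $d^{s,t}$ be the strict metric with $d_{12}=3+s$, $d_{34}=3+t$ and all other distances $3$.

**Corollary 4** ([DKM, Proposition 3.15(2),(3)]). *The Wasserstein fan equals the type fan for $n\le5$, and strictly refines it for $n\ge6$.*

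*Proof.* For $n\le5$ only $k=2$ occurs. The sign of $W_{a,b}$ then records which of the two bijections are optimal, so Corollary 3 gives equality.

Let $n\ge6$. Between any two disjoint $k$-sets with $k\ge2$, some bijection avoids both $\{1,2\}$ and $\{3,4\}$. For $k\ge3$, this is because the $k$ cyclic shifts of a bijection are pairwise disjoint. For $k=2$, the two bijections are disjoint, and if both special pairs occur, they occur in the same bijection.

So for every $d^{s,t}$, the optimal matchings with $k\ge2$ are exactly those avoiding both pairs. Hence $d^{1,2}$ and $d^{2,1}$ have the same type. They lie in different cells, since

$$W_{(1,5,3),(6,2,4)}(d^{s,t})=s-t.\qquad∎$$

## 4. Incomparability with tight spans

Let $n\ge4$ and put

$$P(\rho)=\{x\in\mathbb R^n: x_i+x_j\ge\rho_{ij}\text{ for all }i\le j\}.$$

Define $P^\sharp(\rho)$ using only the inequalities with $i<j$. Neither polyhedron contains a line. A pair $ij$ is *active* at $x$ if its inequality is an equality.

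The *tight span* is the complex of bounded faces of $P(\rho)$, with the vertex $(\rho_{il})_{i\in[n]}$ labeled $l$.

The heights $-\rho_{ij}$ induce a regular subdivision of the second hypersimplex $\operatorname{conv}\{e_i+e_j:i<j\}$. By definition, its cells correspond to the active sets of points of $P^\sharp(\rho)$. Grouping metrics by this subdivision gives the stratification $\mathscr S_n$. The *metric fan* $\operatorname{MF}(n)$ groups pseudometrics by this subdivision and by their face of the pseudometric cone. The two agree on strict metrics.

**Theorem 5** ([DKM, Theorem 5.11 and Proposition 5.13]).

**(a)** *For $n\ge4$, there are two strict metrics with the same subdivision and the same labeled type of tight span, such that exactly one of their KRW polytopes is simplicial.*

**(b)** *For $n\ge5$, there are two strict metrics in the same Wasserstein cell whose subdivisions differ and whose tight spans have different numbers of vertices.*

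*Consequently, for $n\ge5$, neither $\mathscr F_n$ nor $\mathscr T_n$ refines or coarsens $\mathscr S_n$, and $\overline{\mathscr F}_n$ neither refines nor coarsens $\operatorname{MF}(n)$.*

The last sentence follows from (a), (b) and Theorem 1. For (a) and (b) we use two observations, valid for both $P$ and $P^\sharp$. Call a vertex *simple* if exactly $n$ pairs are active there.

**Stability.** Any $n$ of the equations $x_i+x_j=\rho_{ij}$ with independent normals have a unique solution, which is continuous in $\rho$. So under a small change of $\rho$, simple vertices persist with the same active sets, and infeasible solutions stay infeasible.

**Genericity.** Let $L$ be a nonzero rational linear form in the distances. Call $\rho$ *$L$-generic* if the rational linear forms vanishing at $\rho$ are exactly the rational multiples of $L$. Such points are dense in $\ker L$, because only countably many proper subspaces are excluded.

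*If $\rho$ is $L$-generic, then every pair occurring in $L$ is active at every non-simple vertex $x$.*

Indeed, the active normals at $x$ satisfy a nontrivial rational relation $\sum\lambda_{ij}(e_i+e_j)=0$. Some $\lambda_{ij}$ with $i<j$ is nonzero, since the vectors $2e_i$ are independent. Pairing with $x$ gives $\sum_{i<j}\lambda_{ij}\rho_{ij}=0$. This form must therefore be a nonzero multiple of $L$.

### Proof of (a)

Let $L=W_{(1,3),(2,4)}=\rho_{14}+\rho_{23}-\rho_{12}-\rho_{34}$. Choose an $L$-generic $\rho$ close to the strict metric with $\rho_{13}=4$ and all other distances $3$. Then choose a strict $\sigma$, sufficiently close to $\rho$, on no Wasserstein hyperplane.

Every point of $P^\sharp(\rho)\supseteq P(\rho)$ satisfies

$$x_1+x_2+x_3+x_4\ge\rho_{13}+\rho_{24}>\rho_{12}+\rho_{34}.$$

So $12$ and $34$ are never both active, and by genericity all vertices of both polyhedra are simple. By stability, the active sets of vertices are the same for $\rho$ and $\sigma$.

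The active sets of arbitrary faces are exactly the subsets of these. Whether a face is bounded depends only on its active set, and the vertex labeled $l$ is the one at which all pairs $il$ are active. Thus $\rho$ and $\sigma$ have the same subdivision and the same labeled type of tight span.

For a strict metric every $p_{ij}$ is a vertex. Indeed, as in [GP], $(i,j)$ is the only non-loop pair in $G_\rho(f)$ for $f=\frac12(\rho(\cdot,j)-\rho(\cdot,i))$.

Since $L(\rho)=0$, Lemma 2 shows that $\{1,3\}\times\{2,4\}$ is $\rho$-admissible. So a facet of $K(\rho)$ contains the linearly dependent vertices $p_{12},p_{14},p_{32},p_{34}$. Its affine hull misses the origin, so it is not a simplex.

If a facet of $K(\sigma)$ were not a simplex, its vertices would be linearly dependent. The non-loop pairs of its graph $G_\sigma(f)$ would then contain a cycle, ignoring directions. By (T) and strictness, the directions alternate around this cycle. The computation (1) then holds with equality and gives $W_{a,b}(\sigma)=0$ for some $a,b$, a contradiction. So $K(\sigma)$ is simplicial. ∎

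### Proof of (b)

For $i<j<n$ put $\gamma_{ij}=\frac12(\rho_{in}+\rho_{jn}-\rho_{ij})$, and let $L=\gamma_{12}-\gamma_{34}$. At $d^{1,1}$ we have $\gamma_{12}=\gamma_{34}=1$, and all other $\gamma_{ij}$ equal $\frac32$. Choose a strict $L$-generic $\rho$ close to $d^{1,1}$, and write $\gamma=\gamma_{12}=\gamma_{34}$.

The point $n$ occurs in four pairs of $L$, but in at most two pairs of any $W_{a,b}$. So $\rho$ lies on no Wasserstein hyperplane. Increasing $\rho_{12}$ by a small $\varepsilon>0$ therefore gives a strict metric $\sigma$ in the same cell.

Define $v$ by $v_n=\gamma$ and $v_i=\rho_{in}-\gamma$ for $i<n$. It is close to $(2,\dots,2,1)$, and $v_i+v_j-\rho_{ij}=2(\gamma_{ij}-\gamma)$ for $i<j<n$. Thus $v\in P(\rho)$, with active set

$$I=\{in:i<n\}\cup\{12,34\}.$$

For any metric, a point at which the six pairs of $L$ are active satisfies $x_n=\gamma_{12}=\gamma_{34}$. Since $L(\sigma)\ne0$, the set $I$ is not an active set for $\sigma$. So the subdivisions differ.

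By genericity, a non-simple vertex $x$ of $P(\rho)$ has $x_n=\gamma$. The inequalities $x_i+x_n\ge\rho_{in}$ then give $x\ge v$ coordinatewise. So $x$ is the midpoint of the points $v$ and $x+(x-v)$ of $P(\rho)$, which forces $x=v$. Thus all vertices other than $v$ are simple, and they persist in $P(\sigma)$.

In addition, $v+\varepsilon e_1$ and $v+\varepsilon e_2$ lie in $P(\sigma)$, with active sets $I\setminus\{1n\}$ and $I\setminus\{2n\}$. Both are vertices: the equations for $34,3n,4n$ determine $x_n$, and the active equations then determine every other coordinate. For small $\varepsilon$, these two differ from all the persisting vertices. Hence the tight span of $\sigma$ has more vertices than that of $\rho$. ∎
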